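\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{rem}[defn]{Remark}
\newtheorem{assu}[defn]{Assumption}
\numberwithin{equation}{section}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\pf}{\noindent{\bf Proof:\ }}
\newcommand{\epf}{\ $\Box$\par\medskip}

\title{A proof by residues of infinitesimal Torelli\\ for abelian covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

The subject of this paper is Pardini's infinitesimal Torelli theorem for abelian covers (\cite{P}, thm.\ 4.1). We give a short proof of it, in the following form (see thm.\ \ref{main}):

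\begin{thm}\label{intro1}
Let $f:X\to Y$ be an abelian cover of smooth projective varieties of dimension $n\ge2$, satisfying assumption \ref{ample} and properties $(A)$ and $(B)$ of definition \ref{AB}. Then the cup-product map
$$\Ho^1(X,T_X)\to\Hom\big(\Ho^0(X,\omega_X),\Ho^1(X,\Omega_X^{n-1})\big)$$
is injective. In particular, $X$ satisfies infinitesimal Torelli for $n$-forms.
\end{thm}

The hypotheses are those of \cite{P}, and only a part of $(A)$ will be used.

The proof in \cite{P} extends Green's method for hypersurfaces (\cite{G}). It constructs generalized prolongation bundles, resolves the sheaves of logarithmic forms by means of their exterior powers, proves a vanishing theorem for these powers, and identifies the cohomology of $X$ with duals of Jacobi modules. One further step is quoted from the case of surfaces (\cite{P2}). Long resolutions are also the tool in Flenner's criterion (\cite{F}), in the work on simple cyclic covers (\cite{I}, \cite{AK}) and in the work on open complete intersections (\cite{AS}). We know of no proof of theorem \ref{intro1} other than the original one.

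Here all these constructions are replaced by one exact sequence. Let $B$ be a normal crossing divisor, $Z$ a component of $B$ and $M$ an ample line bundle, and set $U^p(B,M)=\Ho^{n-p}(Y,\Omega^p_Y(\log B)\otimes M^{-1})$. Taking the residue along $Z$ and then a coboundary gives
$$0\to U^p(B-Z,M)\to U^p(B,M)\to U^{p-1}(B,M(Z)).$$
The left term has one component fewer and the right term has forms of one degree less. So injectivity statements can be proved by induction, and the two cases at which the induction stops, $B=0$ and $p=0$, are given by $(A)$ and $(B)$. Apart from the local description of abelian covers, the only theorems needed are Serre duality and Akizuki--Nakano vanishing.

The two sheaf sequences behind this induction are standard (\cite{EV}, 2.3); in \cite{AS}, lemma 3-4, they serve to prove auxiliary vanishing results. The decomposition of the problem according to characters is Pardini's. We prove it directly, but the simplification that we claim lies in lemma \ref{ladder} and proposition \ref{key}.

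We also treat the second result of \cite{P}, the variational Torelli theorem (\cite{P}, thm.\ 6.1). It is proved there for a generic cover, by appealing to Green's generic Torelli theorem for hypersurfaces and to a result of \cite{I}. We need neither, and obtain it for every smooth cover of the family (see thm.\ \ref{var} and remark \ref{fujita}):

\begin{thm}\label{intro2}
Let $f:X\to Y$ be a smooth $G$-cover of dimension $n\ge2$, with $\omega_Y$ very ample and with sufficiently ample building data $L_\chi$, $D_i$. Suppose that, for each $i$, no nontrivial automorphism of $Y$ fixes the linear equivalence class of $D_i$, and $L_\chi(-D_i)$ is ample for some character $\chi$ that is nontrivial on the inertia group of $D_i$. Then each of the smooth covers obtained by moving the $D_i$ in their linear systems is determined, among these, by its infinitesimal variation of Hodge structure for $n$-forms together with the action of $G$.
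\end{thm}

Section 1 fixes the notation for abelian covers, section 2 contains the induction and section 3 the proof of theorem \ref{intro1}. Sections 4 and 5 concern only theorem \ref{intro2}.

\paragraph{Notation and conventions:} Varieties are connected, smooth and projective over $\mathbf C$. Cohomology is taken on $Y$ unless another space is indicated. A normal crossing divisor is reduced, has smooth components and may be zero. For line bundles or divisors, $L>M$ means that $L\otimes M^{-1}$ is ample. A statement holds for sufficiently ample $L$ if it holds for all $L>L_0$, where $L_0$ is a suitable ample line bundle. For a vector space $V$, $\PP(V^*)$ is the space of nonzero linear forms on $V$ up to scalars.

\section{Abelian covers and their eigensheaves}

Let $G$ be a nontrivial finite abelian group with character group $G^*$. Let $f:X\to Y$ be a Galois cover with group $G$, with $X$ and $Y$ smooth of dimension $n\ge2$. We recall its local structure from \cite{P1}.

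The branch locus $D=D_1+\dots+D_r$ is a normal crossing divisor. The inertia group $H_i$ of $D_i$ is cyclic, of order $m_i\ge2$. If the components through a point $y$ are, say, $D_1,\dots,D_t$, then the stabilizer of any point over $y$ is the direct product $H_1\times\dots\times H_t\subset G$. In suitable analytic coordinates at such a point, $f$ is given by
$$x_i=z_i^{m_i}\quad(i\le t),\qquad x_i=z_i\quad(i>t).$$
The group $H_i$ acts on $z_i$ by a faithful character $\chi_i$, independent of $y$, and fixes the other coordinates.

For $\chi\in G^*$ define $a^i_\chi\in\{0,\dots,m_i-1\}$ by $\chi|_{H_i}=\chi_i^{a^i_\chi}$. Thus $a^i_{\chi\phi}\equiv a^i_\chi+a^i_\phi \pmod{m_i}$. We denote $\chi$-eigenspaces by a superscript $(\chi)$. The sheaf $(f_*\OO_X)^{(\chi)}$ is a line bundle $L_\chi^{-1}$, generated near $y$ by $z^\chi=\prod_{i\le t}z_i^{a^i_\chi}$. The $D_i$ and the $L_\chi$, $\chi\ne1$, are called the {\em building data}. As in \cite{P}, we always make the following

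\begin{assu}\label{ample}
$D_i$, $\omega_Y(D_i)$, $L_\chi$ and $\omega_Y\otimes L_\chi$ are ample for all $i$ and all $\chi\ne1$.
\end{assu}

Then $D\ne0$, since otherwise the $L_\chi$ would be torsion. Any two components $D_i\ne D_j$ meet, because they are ample and $n\ge2$. Hence $H_i\times H_j\subset G$, and by extending characters we get:
\begin{equation}\label{indep}
\text{for $i\ne j$, the pair $(a^i_\phi,a^j_\phi)$ takes all possible values as $\phi$ varies in $G^*$.}
\end{equation}
Of course each single $a^i_\phi$ takes all possible values, also when $r=1$. We set
$$D_\chi=\sum_{a^i_\chi\ne0}D_i,\qquad \Delta_\chi=\sum_{a^i_\chi\ne m_i-1}D_i,\qquad E_{\chi,\phi}=\sum_{a^i_\chi<a^i_{\chi\phi}}D_i .$$
Observe that $E_{\chi,\phi}\le\Delta_\chi$ and $E_{\chi,\phi}\le D_{\chi\phi}$. Recall also that, for any normal crossing divisor $B$, contraction gives an isomorphism
\begin{equation}\label{contr}
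T_Y(-\log B)\otimes\omega_Y(B)\cong\Omega_Y^{n-1}(\log B).
\end{equation}

The formulas below are known (\cite{P1}, \cite{P}); we include the computation. All the sheaves in the statement are regarded, by pull-back, as sheaves of meromorphic tensors on $X$.

\begin{prop}\label{eigen}
i) For every $\chi\in G^*$,
$$(f_*T_X)^{(\chi)}=T_Y(-\log\Delta_\chi)\otimes L_\chi^{-1},\qquad (f_*\Omega^p_X)^{(\chi)}=\Omega^p_Y(\log D_\chi)\otimes L_\chi^{-1}.$$

ii) The line bundle $A_\phi=(f_*\omega_X)^{(\phi)}=\omega_Y(D_\phi)\otimes L_\phi^{-1}$ is isomorphic to $\omega_Y\otimes L_{\phi^{-1}}$. For $E=E_{\chi,\phi}$, contraction of tensors on $X$ gives an isomorphism
$$T_Y(-\log E)\otimes L_\chi^{-1}\otimes A_\phi\cong\Omega_Y^{n-1}(\log E)\otimes L_{\chi\phi}^{-1}.$$
\end{prop}
\pf Since $G$ is transitive on $f^{-1}(y)$, we may work at one point over $y$ with its stabilizer. For the coordinates with $i>t$ we read $m_i=1$ and $a^i_\chi=0$.

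i) A regular vector field on $X$ is a sum $\sum h_i\,\partial/\partial x_i$ with $z_i^{m_i-1}\mid h_i$. It is a $\chi$-eigenvector iff $h_i=z^\chi g_i(x)$ for all $i$, with $g_i$ regular. The divisibility condition then says that $x_i\mid g_i$ whenever $a^i_\chi\ne m_i-1$. Likewise, a regular $p$-form is a sum $\sum_I h_I\bigwedge_{i\in I}dx_i/x_i$ with $z_i\mid h_I$ for $i\in I$. For $h_I=z^\chi g_I(x)$ this says that $x_i\mid g_I$ whenever $i\in I$ and $a^i_\chi=0$.

ii) Write $x_B$ for the monomial defining a divisor $B\le D$. Then
$$z^\chi z^\phi/x_{D_\phi}=z^{\chi\phi}/x_E .$$
Indeed, the exponent of $z_i$ on the left is $a^i_{\chi\phi}-m_i$ if $0<a^i_\phi<m_i-a^i_\chi$, that is, if $D_i\le E$, and it is $a^i_{\chi\phi}$ otherwise. So multiplication identifies $L_\chi^{-1}\otimes A_\phi$ with $\omega_Y(E)\otimes L_{\chi\phi}^{-1}$. For $\chi=\phi^{-1}$ we have $E=0$, which gives the first claim. The second follows from (\ref{contr}).\epf

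\section{Logarithmic forms and residues}

Let $B$ be a normal crossing divisor on $Y$, let $Z$ be a component of $B$ and put $B'=B-Z$. Residue and restriction along $Z$ give exact sequences (\cite{EV}, 2.3):
\begin{gather}
0\to\Omega^p_Y(\log B')\to\Omega^p_Y(\log B)\to\Omega_Z^{p-1}(\log B'|_Z)\to0,\label{res}\\
0\to\Omega^{p-1}_Y(\log B)(-Z)\to\Omega^{p-1}_Y(\log B')\to\Omega_Z^{p-1}(\log B'|_Z)\to0.\label{restr}
\end{gather}
What matters for us is that they end with the same sheaf. We use Akizuki--Nakano vanishing in its logarithmic form: for $M$ ample,
\begin{equation}\label{AN}
\Ho^q(Y,\Omega^p_Y(\log B)\otimes M^{-1})=0\qquad\text{if } p+q<\dim Y.
\end{equation}
This holds in every dimension. It follows from the classical case $B=0$ by (\ref{res}) and induction on the dimension and on the number of components. We are interested in the first groups not covered by (\ref{AN}):
$$U^p(B,M)=\Ho^{n-p}(\Omega^p_Y(\log B)\otimes M^{-1}).$$

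\begin{lem}\label{ladder}
For $M$ ample and $1\le p\le n-1$ there is an exact sequence
$$0\to U^p(B',M)\to U^p(B,M)\to U^{p-1}(B,M(Z)),$$
functorial with respect to maps of line bundles $M_1^{-1}\to M_2^{-1}$. Its first map is induced by the inclusion of sheaves.
\end{lem}
\pf Twist (\ref{res}) and (\ref{restr}) by $M^{-1}$, and call $Q$ their common last term. By (\ref{AN}) on $Z$ we have $\Ho^{n-p-1}(Z,Q)=0$, so (\ref{res}) gives an exact sequence
$$0\to U^p(B',M)\to U^p(B,M)\to\Ho^{n-p}(Z,Q).$$
By (\ref{AN}) on $Y$ we have $\Ho^{n-p}(\Omega_Y^{p-1}(\log B')\otimes M^{-1})=0$, so the coboundary $\Ho^{n-p}(Z,Q)\to U^{p-1}(B,M(Z))$ of (\ref{restr}) is injective. Composing, we get the required sequence. All the maps used are functorial.\epf

\begin{prop}\label{key}
Let $A$ be an ample line bundle. Let $S$ be a set of ample line bundles, stable under $M\mapsto M(Z)$ for every component $Z$ of $B$. Suppose that for all $M\in S$:

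a) $\Ho^p(\Omega_Y^{n-p}\otimes A\otimes M)=0$ for $1\le p\le n-1$;

b) $\Ho^0(A)\otimes\Ho^0(\omega_Y\otimes M)\to\Ho^0(\omega_Y\otimes A\otimes M)$ is surjective.

\noindent Then, for $M\in S$ and $0\le p\le n-1$, multiplication by sections gives an injective map
$$U^p(B,A\otimes M)\to\Hom\big(\Ho^0(A),U^p(B,M)\big).$$
\end{prop}
\pf Let $K^p(B,M)$ be the kernel. We show that it vanishes for all $M\in S$, by induction on the sum of $p$ and the number of components of $B$.

If $p=0$, the map is Serre dual to the one in b). If $p>0$ and $B=0$, its source is Serre dual to the group in a). In the remaining cases choose a component $Z$ of $B$. Apply lemma \ref{ladder} to $A\otimes M$ and to $M$ and take kernels, to obtain an exact sequence
$$0\to K^p(B-Z,M)\to K^p(B,M)\to K^{p-1}(B,M(Z)).$$
The outer terms are zero by induction.\epf

\section{Infinitesimal Torelli}

\begin{defn}\label{AB}
(\cite{P}, def.\ 3.1.) Let $S_f$ be the set of nonempty tensor products of the bundles $\OO_Y(D_i)$ and $L_\chi$, $\chi\ne1$, repetitions being allowed. The cover has

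property $(A)$ if $\Ho^k(\Omega^j_Y\otimes L)=\Ho^k(\Omega^j_Y\otimes\omega_Y\otimes L)=0$ for all $k>0$, $j\ge0$ and $L\in S_f$;

property $(B)$ if $\Ho^0(\omega_Y\otimes L)\otimes\Ho^0(\omega_Y\otimes L')\to\Ho^0(\omega_Y^2\otimes L\otimes L')$ is surjective for all $L,L'\in S_f$.
\end{defn}

Of $(A)$ we need only the following part:
$$(A')\qquad\Ho^p(\Omega_Y^{n-p}\otimes\omega_Y\otimes L)=0\quad\text{for }1\le p\le n-1,\ L\in S_f.$$

\begin{thm}\label{main}
If the cover $f:X\to Y$ satisfies assumption \ref{ample}, $(A')$ and $(B)$, then the map
$$\Ho^1(X,T_X)\to\Hom\big(\Ho^0(X,\omega_X),\Ho^1(X,\Omega_X^{n-1})\big)$$
is injective.
\end{thm}

We note a consequence before turning to the proof.

\begin{cor}
(\cite{P}, thm.\ 4.2.) A smooth abelian cover of $\PP^n$, $n\ge2$, whose building data all have degree at least $n+2$ satisfies infinitesimal Torelli for $n$-forms.
\end{cor}
\pf Assumption \ref{ample} and $(B)$ are clear, and $(A')$ follows from Bott vanishing.\epf

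For $\xi\in\Ho^1(X,T_X)^{(\chi)}=\Ho^1(T_Y(-\log\Delta_\chi)\otimes L_\chi^{-1})$ and $0\le E\le\Delta_\chi$, let $\xi_E$ be the image of $\xi$ in $\Ho^1(T_Y(-\log E)\otimes L_\chi^{-1})$. If $\xi_E=0$, then $\xi_{E'}=0$ for $0\le E'\le E$.

\begin{lem}\label{kernel}
Under the hypotheses of theorem \ref{main}, let $\phi\ne1$, $\chi\phi\ne1$ and $E=E_{\chi,\phi}$. A class $\xi\in\Ho^1(X,T_X)^{(\chi)}$ annihilates $\Ho^0(X,\omega_X)^{(\phi)}$ if and only if $\xi_E=0$.
\end{lem}
\pf By prop.\ \ref{eigen}, $\xi_E$ lies in $U^{n-1}(E,A_\phi\otimes L_{\chi\phi})$, and the cup-product of $\xi$ with $\sigma\in\Ho^0(X,\omega_X)^{(\phi)}=\Ho^0(A_\phi)$ is the image of $\sigma\xi_E$ under
$$U^{n-1}(E,L_{\chi\phi})\to U^{n-1}(D_{\chi\phi},L_{\chi\phi})=\Ho^1(X,\Omega_X^{n-1})^{(\chi\phi)}.$$
This map is injective by lemma \ref{ladder}, adding one component at a time. Hence $\xi$ annihilates all the $\sigma$ iff $\sigma\xi_E=0$ for all $\sigma$. Now apply prop.\ \ref{key} with $B=E$, $S=S_f$, $M=L_{\chi\phi}$ and $A=A_\phi\cong\omega_Y\otimes L_{\phi^{-1}}$. Conditions a) and b) hold by $(A')$ and $(B)$.\epf

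To recover $\xi$ from the classes $\xi_E$ we use the normal bundle sequence. For normal crossing divisors $B'\le B$ it reads
\begin{equation}\label{normal}
0\to T_Y(-\log B)\to T_Y(-\log B')\to\bigoplus_Z\OO_Z(Z)\to0,
\end{equation}
where $Z$ runs over the components of $B-B'$.

\medskip
\noindent{\bf Proof of theorem \ref{main}:} The kernel is $G$-stable, so it suffices to show that a class $\xi\in\Ho^1(X,T_X)^{(\chi)}$ in the kernel is zero.

If $\Delta_\chi=0$, then $\chi\ne1$, and $\Ho^1(T_Y\otimes L_\chi^{-1})$ is dual to $\Ho^{n-1}(\Omega^1_Y\otimes\omega_Y\otimes L_\chi)$, which vanishes by $(A')$. So we may assume that $D_1\le\Delta_\chi$.

Let $D_j$ be any component of $\Delta_\chi$, possibly $D_1$. By (\ref{indep}) there is $\phi$ with $a^1_\phi=a^j_\phi=1$. For $i=1,j$ we have $a^i_\chi<m_i-1$, hence $a^i_{\chi\phi}=a^i_\chi+1$. Thus $\phi$ and $\chi\phi$ are nontrivial, and $E_{\chi,\phi}$ contains $D_1$ and $D_j$. Lemma \ref{kernel} gives
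$$\xi_{D_1}=0,\qquad\xi_{D_1+D_j}=0\quad\text{for all }D_j\le\Delta_\chi-D_1.$$

Consider (\ref{normal}) twisted by $L_\chi^{-1}$, with $B'=D_1$. Its coboundary $\delta_B$ on global sections is injective for every $B$, because
$$\Ho^0(T_Y(-\log D_1)\otimes L_\chi^{-1})=\Ho^0\big(\Omega_Y^{n-1}(\log D_1)\otimes(\omega_Y(D_1)\otimes L_\chi)^{-1}\big)=0$$
by (\ref{contr}) and (\ref{AN}). Since $\xi_{D_1}=0$, we can write $\xi=\delta_{\Delta_\chi}((\nu_j)_j)$ with $\nu_j\in\Ho^0(\OO_{D_j}(D_j)\otimes L_\chi^{-1})$, $D_j\le\Delta_\chi-D_1$. Then $\delta_{D_1+D_j}(\nu_j)=\xi_{D_1+D_j}=0$. So every $\nu_j$ is zero, and $\xi=0$.\epf

\section{Sufficiently ample line bundles}

This section prepares the proof of the variational theorem.

\begin{rem}\label{fujita}
Assumption \ref{ample} and properties $(A)$ and $(B)$ hold if the building data are sufficiently ample.
\end{rem}
\pf The first claim is clear. Fujita's theorem (\cite{L}, 1.4.35) says that, for a coherent sheaf $\mathcal F$ and an ample bundle $H$ on a projective variety, there is $m$ such that $\mathcal F\otimes H^m\otimes N$ has no higher cohomology for any nef line bundle $N$. For $(A)$, apply it to $\Omega^j_Y$ and $\Omega^j_Y\otimes\omega_Y$. For $(B)$, apply it on $Y\times Y$, with the ample bundle $H\boxtimes H$, to the ideal of the diagonal twisted by $\omega_{Y\times Y}$.\epf

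Now fix a very ample line bundle $H$ on $Y$ and put $V=\Ho^0(H)$. If $L>\omega_Y\otimes H^{n+1}$, Kodaira vanishing gives
\begin{equation}\label{reg}
\Ho^j(L\otimes H^{-j-1})=0\qquad\text{for all }j>0.
\end{equation}
Thus $L\otimes H^{-1}$ is $0$-regular in the sense of Castelnuovo--Mumford. It is therefore globally generated (\cite{L}, 1.8.5), and $L$ is very ample. The next lemma is a standard Koszul argument (compare \cite{L}, appendix B).

\begin{lem}\label{koszul}
Let $L>\omega_Y\otimes H^{n+1}$, and let $W\subset V$ be a subspace of codimension at most one, with base ideal $\mathcal I$. Then $W\otimes\Ho^0(L\otimes H^{-1})\to\Ho^0(\mathcal I\otimes L)$ is surjective.
\end{lem}
\pf Since $H$ is very ample, $\mathcal I$ is $\OO_Y$ or the maximal ideal of a point. The Koszul complex $C_j=\wedge^jW\otimes L\otimes H^{-j}$ is exact away from that point, and $C_1$ maps onto $\mathcal I\otimes L$. Let $\mathcal B_j\subset\mathcal Z_j\subset C_j$ be the boundaries and the cycles. It suffices to show that $\Ho^1(\mathcal Z_1)=0$.

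We prove that $\Ho^j(\mathcal Z_j)=0$ for $j\ge1$ by descending induction, the case $j>n$ being trivial. The sequence $0\to\mathcal Z_{j+1}\to C_{j+1}\to\mathcal B_j\to0$, the inductive hypothesis and (\ref{reg}) give $\Ho^j(\mathcal B_j)=0$. As $\mathcal Z_j/\mathcal B_j$ has finite support, $\Ho^j(\mathcal Z_j)=0$.\epf

The following is prop.\ 5.5 of \cite{P}, with an explicit bound. It is deduced there from prop.\ 5.1 of \cite{I}; see \cite{SS} for related results on ideals.

\begin{prop}\label{points}
For $k=1,2$, let $M_k>\omega_Y\otimes H^{n+1}$ and let $\lambda_k$ be a nonzero linear form on $\Ho^0(M_k)$. Suppose that $\lambda_1\otimes\lambda_2$ vanishes on the kernel of $\Ho^0(M_1)\otimes\Ho^0(M_2)\to\Ho^0(M_1\otimes M_2)$. Then, up to scalars, $\lambda_1$ and $\lambda_2$ are the evaluations at one and the same point of $Y$.
\end{prop}
\pf For $u_k\in\Ho^0(M_k\otimes H^{-1})$ and $v,v'\in V$, the hypothesis gives
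$$\lambda_1(u_1v)\,\lambda_2(u_2v')=\lambda_1(u_1v')\,\lambda_2(u_2v).$$
So the linear forms $v\mapsto\lambda_1(u_1v)$ and $v\mapsto\lambda_2(u_2v)$ are dependent for all $u_1,u_2$. By lemma \ref{koszul} with $W=V$, each of these two families of forms has a nonzero member. Hence all of them are multiples of a single nonzero form, whose kernel we call $W$. By lemma \ref{koszul} again, $\lambda_k$ vanishes on $\Ho^0(\mathcal I\otimes M_k)$ for $k=1,2$, where $\mathcal I$ is the base ideal of $W$. Since $\lambda_k\ne0$, $\mathcal I$ is the ideal of a point.\epf

\section{A variational Torelli theorem}

Keep $Y$, the $L_\chi$ and the pairs $(H_i,\chi_i)$ fixed, and let the $D_i$ move in their linear systems. The smooth covers $X_s$ so obtained are parametrized by an open set $\tilde W\subset|D_1|\times\dots\times|D_r|$. If $s\in\tilde W$ is given by sections $s_i$ with zero divisors $D_i$, the tangent space at $s$ is
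$$T_s=\bigoplus_iT_{s,i},\qquad T_{s,i}=\Ho^0(\OO_Y(D_i))/(s_i)\subset\Ho^0(\OO_{D_i}(D_i)).$$
Local trivializations of a deformation of the pair $(Y,D)$ lift to the cover, by the equations $x_i=z_i^{m_i}$. So the Kodaira--Spencer map
$$\kappa:T_s\to\Ho^1(X_s,T_{X_s})^{(1)}=\Ho^1(T_Y(-\log D))$$
is that of the pair: up to sign, it is the coboundary of (\ref{normal}) for $B=D$, $B'=0$. Composing with cup-product we get
$$\rho_s:T_s\to\Hom\big(\Ho^0(X_s,\omega_{X_s}),\Ho^1(X_s,\Omega^{n-1}_{X_s})\big).$$
We call $\rho_s$ and $\rho_{s'}$ {\em equivalent} if they correspond under a linear isomorphism $T_s\to T_{s'}$ and $G$-equivariant isomorphisms of the two cohomology groups.

\begin{thm}\label{var}
Let $\omega_Y$ be very ample, and let $c\ge n+2$ be an integer such that the canonical image of $Y$ is the zero set of forms of degree $c$. Suppose that $(A')$ and $(B)$ hold, that all the building data are $>\omega_Y^c$, and that for each $i$:

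i) no nontrivial automorphism of $Y$ fixes the linear equivalence class of $D_i$;

ii) there is $\phi\in G^*$ with $a^i_\phi\ne0$ and $L_\phi>D_i$.

\noindent If $s,s'\in\tilde W$ and $\rho_s$ is equivalent to $\rho_{s'}$, then $s=s'$.
\end{thm}

By remark \ref{fujita}, this implies theorem \ref{intro2}. The first two steps of the proof follow the plan of \cite{P}. We keep track, however, of the normal bundle of $D_i$ along with $D_i$ itself. An elementary extension argument, in the spirit of \cite{G}, then takes the place of generic Torelli for hypersurfaces.

\medskip
\noindent{\bf Proof of theorem \ref{var}:} Let $D_i$ and $D_i'$ be the divisors given by $s$ and $s'$, and fix an equivalence.

\smallskip
{\em Step 1: the equivalence maps $T_{s,i}$ onto $T_{s',i}$.}
Let $t=(t_j)\in T_s$ and $\phi\ne1$. Since $E_{1,\phi}=D_\phi$, lemma \ref{kernel} shows that $\rho_s(t)$ vanishes on the $\phi$-eigenspace iff $\kappa(t)_{D_\phi}=0$. We have $\Ho^0(T_Y)=\Ho^0(\Omega_Y^{n-1}\otimes\omega_Y^{-1})=0$ by (\ref{AN}). So, by (\ref{normal}), this happens iff $t_j=0$ for all $j$ with $a^j_\phi\ne0$. By (\ref{indep}), $T_{s,i}$ is therefore the set of $t$ such that $\rho_s(t)$ vanishes on the $\phi$-eigenspace for every $\phi\ne1$ with $a^i_\phi=0$. The equivalence preserves this description.

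\smallskip
{\em Step 2: there is an isomorphism $g:D_i\to D_i'$ with $g^*\OO_{D_i'}(D_i')\cong\OO_{D_i}(D_i)$.}
Take $\phi$ as in ii), and put $B'=D_\phi-D_i$. The pairing
$$T_{s,i}\otimes\Ho^0(A_\phi)\to\Ho^1(X_s,\Omega_{X_s}^{n-1})^{(\phi)}=\Ho^1(T_Y(-\log D_\phi)\otimes A_\phi)$$
induced by $\rho_s$ is, up to sign, multiplication into $\Ho^0(\OO_{D_i}(D_i)\otimes A_\phi)$ followed by the coboundary of (\ref{normal}) for $B'\le D_\phi$, twisted by $A_\phi$. This coboundary is injective, since by (\ref{contr}) and (\ref{AN})
$$\Ho^0(T_Y(-\log B')\otimes A_\phi)=\Ho^0(\Omega_Y^{n-1}(\log B')\otimes L_\phi^{-1}(D_i))=0.$$
So the kernel $N$ of the pairing is the kernel of multiplication on $D_i$.

Let $\Sigma_s\subset\PP(T_{s,i}^*)$ be the set of $[\lambda]$ such that $\lambda\otimes\mu$ vanishes on $N$ for some nonzero $\mu\in\Ho^0(A_\phi)^*$. Both $\OO_Y(D_i)$ and $A_\phi\cong\omega_Y\otimes L_{\phi^{-1}}$ are $>\omega_Y^{n+2}$, so section 4 applies to them with $H=\omega_Y$. In particular they are very ample. We claim that $\Sigma_s$ is the image of $D_i$ under the embedding defined by $T_{s,i}$.

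It contains this image, since one may take for $\lambda$ and $\mu$ the evaluations at a point of $D_i$. Conversely, let $[\lambda]\in\Sigma_s$, and regard $\lambda$ as a form on $\Ho^0(\OO_Y(D_i))$ vanishing at $s_i$. Then $\lambda\otimes\mu$ vanishes on the kernel of multiplication on $Y$, since this kernel maps into $N$. By prop.\ \ref{points}, $\lambda$ is the evaluation at a point, which lies on $D_i$ because $\lambda(s_i)=0$. This proves the claim.

By step 1, the equivalence induces a projective isomorphism taking $\Sigma_s$ to $\Sigma_{s'}$. Its restriction is the required $g$.

\smallskip
{\em Step 3: $D_i=D_i'$.}
By adjunction, $g^*(\omega_Y|_{D_i'})\cong\omega_Y|_{D_i}$. By Kodaira vanishing, $\Ho^0(\omega_Y(-D_i))=\Ho^1(\omega_Y(-D_i))=0$. So the canonical embedding $Y\subset\PP=\PP(\Ho^0(\omega_Y)^*)$ embeds $D_i$ and $D_i'$ by complete linear systems, and $g$ extends to an automorphism $\gamma$ of $\PP$.

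Since $\Ho^0(\omega_Y^c(-D_i))=0$, every form of degree $c$ vanishing on $D_i$ vanishes on $Y$. Thus $Y$ is the zero set of the forms of degree $c$ vanishing on $D_i$, and the same is true for $D_i'$. It follows that $\gamma(Y)=Y$. The automorphism $\gamma|_Y$ takes $D_i$ to the linearly equivalent divisor $D_i'$, so it is the identity by i). Hence $D_i=D_i'$ for every $i$, that is, $s=s'$.\epf

\end{document}
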